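\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremv}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lasu}{\mathfrak{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cdgl}{\mathbf{cdgl}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sym}{\mathrm{Sym}}
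\newcommand{\ad}{\mathrm{ad}}

\title[Realization and cat$^n$-groups]{Realization of Lie algebras and classifying spaces of cat$^n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'elix and Tanr\'e identified the realization $\langle L\rangle$ of a complete differential graded Lie algebra concentrated in degrees $0$ and $1$ with the classifying space of a crossed module. They conjectured a similar isomorphism in degrees $0,\dots,n$, with cat$^n$-groups.

We extend their theorem to all degrees: for any multisimplicial complete Lie algebra $\g$, the realization of the normalized complex of $\g$ is naturally isomorphic to the classifying space of $\exp\g$. We then settle the conjecture. It holds, naturally, when $L$ has a grading by the vertices of an $n$-cube, and it holds for every $L$ up to a natural inclusion as a deformation retract. As stated, it is false for every $n\geq2$. We determine the largest variety of Lie algebras on which it holds naturally and, for $n=2$, all the finite-dimensional $L$ that satisfy it.
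\end{abstract}

\maketitle

\section*{Introduction}

A complete differential graded Lie algebra (cdgl) $L$ has a realization, the simplicial set
$$\langle L\rangle=\Hom_{\cdgl}(\lasu_\bullet,L),$$
where $\lasu_k$ is the Lie model of the $k$-simplex (\cite{book}). It is isomorphic to the nerve introduced by Getzler in \cite{Ge1}, see \cite{BFMT}. Write $\cdgl_{\leq n}$ for the category of cdgl's concentrated in degrees $0,\dots,n$.

For $L\in\cdgl_{\leq0}$, F\'elix and Tanr\'e showed that $\langle L\rangle$ is the bar construction of the group $\exp L$ (\cite{bar}). For $L\in\cdgl_{\leq1}$, they built a crossed module $\cC(L)$ and a natural isomorphism $\langle L\rangle\cong B\cC(L)$ (\cite[Theorem 1]{FT}). The introduction of \cite{FT} ends with the following conjecture: \emph{every $L\in\cdgl_{\leq n}$ determines a cat$^n$-group, in Loday's sense} (\cite{Loday}), \emph{whose realization is isomorphic to $\langle L\rangle$.}

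\medskip
We view a cat$^n$-group as an $n$-simplicial group, through its nerve. The classifying space of an $n$-simplicial group $G$ is $BG=\Wb TG$, where $T$ is the Artin--Mazur total simplicial group. For a crossed module, this is the simplicial set used in \cite{FT}. If $\g$ is an $n$-simplicial complete Lie algebra, its normalized complex $N\g$ is a cdgl for the shuffle bracket. Our main result has no restriction on $n$ or on the length of $N\g$.

\begin{theoremv}\label{thm:main}
For every $n$-simplicial complete Lie algebra $\g$, there is a natural isomorphism of simplicial sets
$$\langle N\g\rangle\cong B\exp\g.$$
In particular, $\langle N\g\rangle\cong\Wb\exp\g$ for every simplicial complete Lie algebra $\g$.
\end{theoremv}

The theorems of \cite{bar} and \cite{FT} are the cases where $n=1$ and $N\g$ has length $0$ or $1$.

\medskip
Set $\bn=\{1,\dots,n\}$. An \emph{$n$-cubical cdgl} is a cdgl with a decomposition $L=\bigoplus_{A\subset\bn}L_A$, compatible with the filtration, such that $L_A$ lies in degree $|A|$ and
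$$dL_A\subset\bigoplus_{i\in A}L_{A\setminus\{i\}},\qquad
[L_A,L_B]\subset\begin{cases}L_{A\cup B}&\text{if }A\cap B=\emptyset,\\0&\text{otherwise.}\end{cases}$$
For $n=1$ this imposes nothing on an object of $\cdgl_{\leq1}$. The conjecture holds for all these algebras.

\begin{theoremv}\label{thm:cubical}
The differential and the bracket of an $n$-cubical cdgl $L$ define a natural cat$^n$-group $\cC(L)$, with underlying set $L$, and the diagram
$$\xymatrix{
\{n\text{-cubical cdgl's}\}\ar[rr]^-{\langle-\rangle}\ar[d]_{\cC}&&\mathbf{Sset}\\
\{\text{cat}^n\text{-groups}\}\ar[rru]_-{B}
}$$
commutes up to natural isomorphism. The exponential of any $n$-fold category in complete Lie algebras is of the form $\cC(L)$.
\end{theoremv}

The hypothesis puts no restriction on the homotopy type.

\begin{theoremv}\label{thm:model}
Every $L\in\cdgl_{\leq n}$ has a natural injective quasi-isomorphism $\iota\colon L\to M(L)$ to an explicit $n$-cubical cdgl. Hence $\langle L\rangle$ embeds naturally in $B\cC(M(L))$ as a deformation retract.
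\end{theoremv}

Some hypothesis is needed to get an isomorphism. Following Kapranov (\cite{Ka}), we call $L$ \emph{semiabelian} if $[L_{\geq1},L_{\geq1}]=0$. By a \emph{variety} we mean a full subcategory of $\cdgl_{\leq n}$ that contains the finite-dimensional abelian cdgl's, and all the finite-dimensional nilpotent subquotients of finite products of its objects. Any family of identities satisfied by the abelian cdgl's defines a variety.

\begin{theoremv}\label{thm:false}\mbox{}
\begin{enumerate}
\item The conjecture is false for every $n\geq2$. Let $\LL(x)$ be free on a cycle of degree $1$. Then $\langle\LL(x)\rangle$ is not isomorphic to $BG$ for any cat$^m$-group $G$ and any $m$. This remains true if $B$ is replaced by any functor $B'$ that preserves injections and satisfies $B'G\simeq BG$ for all $G$.
\item Let $\cV\subset\cdgl_{\leq n}$ be a variety. There exist an integer $m$, a functor $G$ from $\cV$ to cat$^m$-groups and a natural isomorphism $\langle L\rangle\cong BG(L)$ if, and only if, all the objects of $\cV$ are semiabelian.
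\end{enumerate}
\end{theoremv}

The second half of (1) applies, for instance, to the diagonal of the multinerve. So the counterexample does not depend on our choice of a realization for cat$^n$-groups. Finally we drop naturality and look at one Lie algebra at a time.

\begin{theoremv}\label{thm:single}
Let $L\in\cdgl_{\leq n}$ be finite-dimensional. Say that $L$ \emph{satisfies the conjecture} if $\langle L\rangle\cong BG$ for some cat$^n$-group $G$.
\begin{enumerate}
\item If $dL_k\neq0$ for all $1\leq k\leq n$, then $L$ satisfies the conjecture, with $G=\cC(M(L))$.
\item If $d=0$, then $L$ satisfies the conjecture if, and only if, it has an $n$-cubical decomposition.
\item If $n=2$, then $L$ satisfies the conjecture if, and only if, either $dL_1\neq0$, or $H_1L$ is the sum of two $L_0$-submodules $U_1$, $U_2$ with $[U_1,U_1]=[U_2,U_2]=0$, the sum being direct when $d=0$.
\end{enumerate}
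\end{theoremv}

The isomorphisms in (1) and (3) rest on a counting argument and are not natural in general. For $n\geq3$, when some but not all components of $d$ vanish, Proposition~\ref{prop:count} reduces the question to the homotopy type of $\langle L\rangle$, but we do not have an explicit criterion.

\medskip
Comparisons between realizations and classifying spaces of simplicial groups, up to homotopy, are due to Hinich (\cite{Hi}), Berglund (\cite{Be}), and F\'elix, Fuentes and Murillo (\cite{FFM}). The point of Theorem~\ref{thm:main} is that it gives an isomorphism. Its infinitesimal counterpart for $n=1$ is Jur\v co's computation of the $1$-jet of $\Wb G$ (\cite{Ju}). For semiabelian algebras, Kapranov constructed a crossed complex (\cite[Proposition 3.1.12]{Ka}) and Getzler proved that the nerve is a strict higher groupoid (\cite[Proposition 6]{Ge2}). What is new in Theorem~\ref{thm:false}(2) is that this class cannot be enlarged. Theorem~\ref{thm:cubical} goes beyond crossed complexes, since a cubical cdgl can have non-trivial Whitehead products. Cubical cdgl's are a graded form of the crossed $n$-cubes of Lie algebras of Ellis (\cite{El}). The construction of $M(L)$ adapts Porter's crossed $n$-cube of a simplicial group (\cite{Po}) to the simplicial Lie algebra of \cite{Be}.

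\medskip
Sections 1 and 2 contain the preliminaries. The five theorems are proved, in order, in Sections 3--7.

\tableofcontents

\section*{Conventions and notation}

The ground field is $\Q$ and differentials have degree $-1$. We write $S^p$ for the abelian cdgl $\Q$ in degree $p$, and $D^p$ for the abelian cdgl with basis $x,dx$, where $|x|=p$. A finite-dimensional cdgl is nilpotent, and we filter it by its lower central series. The cardinality of a set $S$ is $|S|$.

The Moore complex of a simplicial group $K$ is $N_jK=\bigcap_{i\geq1}\ker d_i$, with differential $d_0$. For an $n$-simplicial group $G$, taking Moore complexes in all directions gives groups $N_{p_1,\dots,p_n}G$. If $(p_1,\dots,p_n)$ is the characteristic function of $A\subset\bn$, we write $N_AG$. For an $n$-simplicial vector space $V$, the $n$-fold complex $NV$ is also the quotient of $V$ by the degenerate elements. We regard it as a multigraded chain complex, with the total differential.

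\section{Background on Lie models}

A cdgl has a complete filtration $L=F^1L\supset F^2L\supset\cdots$ by differential ideals, with $[F^p,F^q]\subset F^{p+q}$. Morphisms preserve the filtrations. It is \emph{connected} if $L=L_{\geq0}$. A complete Lie algebra $\g$ is a cdgl concentrated in degree $0$, and $\exp\g$ is the set $\g$ with the Baker--Campbell--Hausdorff product $*$. We use the following facts from \cite{book}; see also \cite[Section 1]{FT}.

\begin{enumerate}[(L1)]
\item The cdgl $\lasu_k$ is complete and free on generators $a_{i_0\dots i_p}$ of degree $p-1$, indexed by the faces of $\Delta^k$. The linear part of its differential is the simplicial boundary. The cofaces $\delta^i$ and codegeneracies $\sigma^i$ act on generators as on normalized chains.
\item Let $\dot\lasu_k$ be the sub-cdgl generated by the proper faces. For $k\geq2$,
$$da_{0\dots k}=\pm[a_0,a_{0\dots k}]+\Phi_k,\qquad\Phi_k\in\dot\lasu_k,$$
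and $\Phi_2=a_{01}*a_{12}*a_{02}^{-1}$.
\item If $L$ is connected, $\langle L\rangle$ is a Kan complex and $\pi_{k+1}\langle L\rangle\cong H_kL$ naturally. The class of $x\in L_0$ acts by $e^{\ad_x}$. Whitehead products correspond to brackets, up to signs depending only on the degrees (\cite[Section 12.5]{book}).
\end{enumerate}

Let $L$ be connected. Morphisms to $L$ kill the $a_i$, so $\langle L\rangle_0$ is a point and $\langle L\rangle_1=L_0$. By (L2), for $k\geq2$, a $k$-simplex is a pair
\begin{equation}\label{eq:simplex}
f\colon\dot\lasu_k\to L,\qquad e\in L_{k-1},\qquad\text{with } de=f(\Phi_k).
\end{equation}
For any $f$, the element $f(\Phi_k)$ is a cycle, because $d\Phi_k$ lies in the closed ideal generated by $a_0$. Also $\sigma^i\Phi_k=0$, because $\sigma^ia_{0\dots k}=0$.

For $n$-simplicial vector spaces, the shuffle maps in the $n$ directions compose to a multigraded quasi-isomorphism
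$$\nabla\colon NV\otimes NW\to N(V\otimes W),$$
which is associative and commutative. If $\g$ is an $n$-simplicial complete Lie algebra, $\nabla$ makes $N\g$ a connected cdgl, filtered by the $NF^r\g$ (compare \cite[Section I.4]{Qu}).

\section{The classifying space of a cat$^n$-group}

A cat$^n$-group is the same thing as an $n$-fold category in groups. We identify it with its nerve. By \cite[Lemma 2.2]{Loday}, applied in each direction, \emph{a cat$^n$-group is then an $n$-simplicial group $G$ such that $N_{p_1,\dots,p_n}G=1$ whenever some $p_i\geq2$.} Its underlying group is $G_{1,\dots,1}$.

The total simplicial group of a bisimplicial group $H$ (\cite{AM}) is
$$(TH)_j=\Big\{v\in\prod_{p=0}^jH_{p,j-p}\ \Big|\ d''_0v_p=d'_{p+1}v_{p+1}\Big\},\qquad
(d_iv)_p=\begin{cases}d''_{i-p}v_p&p<i,\\ d'_iv_{p+1}&p\geq i.\end{cases}$$
For an $n$-simplicial group $G$ we iterate: $TG=T(T'G)$, where $T'$ totalizes the last $n-1$ directions. Equivalently,
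$$(TG)_j=\Hom(\Dec\,\Delta^j,G),\qquad(\Dec\,\Delta^j)_{p_1,\dots,p_n}=\Delta^j_{p_1+\dots+p_n+n-1}.$$
The $n$-simplicial set $\Dec\,\Delta^j$ is weakly contractible, and $TG$ is naturally weakly equivalent to the diagonal of $G$ (\cite{CR}, \cite{St}).

For a simplicial group $K$, we have $(\Wb K)_k=K_{k-1}\times\dots\times K_0$. The faces of $x=(h_{k-1},\dots,h_0)$ are
\begin{align*}
d_0x&=(h_{k-2},\dots,h_0),\qquad d_kx=(d_{k-1}h_{k-1},\dots,d_1h_1),\\
d_ix&=(d_{i-1}h_{k-1},\dots,d_1h_{k-i+1},\,d_0h_{k-i}\cdot h_{k-i-1},\,h_{k-i-2},\dots,h_0),\quad0<i<k,
\end{align*}
and $s_0x=(1,x)$. We set $BG=\Wb TG$. This has the homotopy type of Loday's classifying space.

The next lemma is a form of the description of $NTG$ as a mapping cone; see \cite{Co} for crossed squares.

\begin{lemma}\label{lem:T}
Let $G$ be an $n$-simplicial group.
\begin{enumerate}[(i)]
\item There is a natural bijection of pointed sets $N_jTG\cong\prod_{p_1+\dots+p_n=j}N_{p_1,\dots,p_n}G$.
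\item For a vector space $V$, it is an isomorphism of chain complexes $NTV\cong NV$.
\item The Moore differential of $TG$ is trivial if, and only if, the $n$ differentials of the groups $N_{p_1,\dots,p_n}G$ are all trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ preserves kernels, $N_{p,q}T'G=N_qT(N_pG)$, where $N_p$ is taken in the first direction. By induction on $n$, it is therefore enough to treat a bisimplicial group $H$.

An element $v\in(TH)_j$ lies in $N_jTH$ exactly when $d''_lv_p=1$ for $l\geq1$ and $d'_iv_p=1$ for $1\leq i<p$. In particular $v_0=u_0$ is an arbitrary element of $N_{0,j}H$. Suppose that $v_0,\dots,v_{p-1}$ are chosen, and put $w=d''_0v_{p-1}$. Then $w\in N_{p-1,j-p}H$. The only condition that is not immediate is, for $p\geq2$,
$$d'_{p-1}w=d''_0d''_0v_{p-2}=d''_0d''_1v_{p-2}=1.$$
The element
$$\rho(w)=(s'_{p-1}w)(s'_{p-2}w)^{-1}\cdots(s'_0w)^{(-1)^{p-1}}$$
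satisfies $d'_p\rho(w)=w$, and it is killed by the $d'_i$ with $1\leq i<p$ and by the $d''_l$ with $l\geq1$. So the possible $v_p$ are the products $u_p\,\rho(w)$ with $u_p\in N_{p,j-p}H$. The map $v\mapsto(u_p)_p$ is the bijection of (i).

We have $(d_0v)_p=d'_0v_{p+1}=d'_0u_{p+1}\cdot d'_0\rho(d''_0v_p)$. For vector spaces, this is congruent to $d'_0u_{p+1}+(-1)^pd''_0u_p$ modulo degenerate elements, which gives (ii).

If $d'_0$ and $d''_0$ are trivial on the groups $N_{p,q}H$, then $v_p=u_p$ for all $p$ and $d_0v=1$. Conversely, suppose that $d_0$ is trivial on $NTH$. Given $u\in N_{p,q}H$, take $v$ with $u_p=u$ and $u_l=1$ for $l\neq p$. Then $(d_0v)_{p-1}=d'_0u$, so $d'_0$ is trivial. It follows that $(d_0v)_p=(d''_0u)^{\pm1}$, so $d''_0$ is trivial too.
\end{proof}

By (i), $T$ preserves surjections. Hence $B$ sends surjections to Kan fibrations. It also preserves limits.

\begin{lemma}\label{lem:moore}
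Let $L$ be a connected cdgl and $K$ a simplicial group. An isomorphism $\langle L\rangle\cong\Wb K$ induces, naturally, bijections of pointed sets $L_j\cong N_jK$ that carry $-d$ to $d_0$.
\end{lemma}

\begin{proof}
Consider, on each side, the $(j+1)$-simplices whose faces other than $d_1$ are the base point. In $\Wb K$ these are the $(g,1,\dots,1)$ with $g\in N_jK$, and $d_1$ acts as $d_0$ on $g$.

For $j=0$ there is nothing more to prove. For $j\geq1$, in $\langle L\rangle$ these are the $f$ that vanish on all generators except $a_{01\dots j+1}$ and $a_{02\dots j+1}$. Call $e$ and $c$ the two values. The non-linear terms of $f(\Phi_{j+1})$ are brackets of copies of $c$. They vanish, for degree reasons if $j>1$, and because $[c,c]=0$ if $j=1$. So \eqref{eq:simplex} reads $c=-de$, and $e\in L_j$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Write $X(\g)=\langle N\g\rangle$ and $Y(\g)=B\exp\g$. We start from the abelian case, lift it on universal examples, and conclude by induction along the filtration.

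\medskip
Suppose $F^2V=0$. By (L1), $X(V)_k$ is the space of chain maps from the desuspended chains of $\Delta^k$ to $NV$. So $X(V)$ is the simplicial vector space that corresponds, by Dold--Kan, to the suspension of $NV$. The functor $\Wb$ suspends normalized complexes, so the same is true of $Y(V)$ by Lemma~\ref{lem:T}(ii). We obtain a natural isomorphism
$$\lambda\colon Y(V)\xrightarrow{\ \cong\ }X(V),$$
which we normalize to be the identity of $V_{0,\dots,0}$ on $1$-simplices.

\medskip
The functor $Y_k(\g)=\prod_{j<k}\Hom(\Dec\,\Delta^j,\g)$ is represented by the $n$-simplicial complete Lie algebra
$$Q^k=\hL(U^k),\qquad U^k=\bigoplus_{j<k}\Q[\Dec\,\Delta^j].$$
By the Yoneda lemma, $Q^\bullet$ is a cosimplicial object. We denote by $y_k\in Y_k(Q^k)$ the universal simplex, and by $\hat y\colon Q^k\to\g$ the morphism that classifies $y\in Y_k(\g)$. Then $E^\bullet=NQ^\bullet$ is a cosimplicial connected cdgl. Applying $\lambda$ to the images of the $y_k$ in $Y_k(Q^k/F^2)$ gives a cosimplicial morphism
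$$\bar f\colon\lasu_\bullet\to E^\bullet/F^2E^\bullet.$$

\begin{proposition}\label{prop:lift}
The morphism $\bar f$ lifts to a morphism of cosimplicial cdgl's $f\colon\lasu_\bullet\to E^\bullet$.
\end{proposition}

\begin{proof}
As a complex, $E^k=\prod_{s\geq1}N\LL^s(U^k)$, where $\LL^s$ is the part of bracket length $s$. The factor $N\LL^s(U^k)$ is a direct summand of $N((U^k)^{\otimes s})$, which is quasi-isomorphic to $(NU^k)^{\otimes s}$. As $\Dec\,\Delta^j$ is contractible, the homology of each factor is concentrated in degree $0$. Therefore
\begin{equation}\label{eq:acyclic}
H_{\geq1}(F^2E^k)=0,\qquad H_0(F^2E^k)\to H_0(E^k)\ \text{ is injective.}
\end{equation}
Call an element of a cosimplicial complex \emph{normalized} if all the $\sigma^i$ kill it. The normalized elements form a natural direct summand. So normalized elements lift along surjections, and a normalized boundary is the boundary of a normalized element.

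We have $E^0=0$. Define $f_1$ by $f_1(a_0)=f_1(a_1)=0$ and $f_1(a_{01})=y_1$. Let $k\geq2$ and suppose that $f_0,\dots,f_{k-1}$ are constructed. The rule $f_k\delta^i=\delta^if_{k-1}$ defines $f_k$ on $\dot\lasu_k$. There it lifts $\bar f_k$, and it satisfies $\sigma^if_k=f_{k-1}\sigma^i$ by the cosimplicial identities. Thus
$$z=f_k(\Phi_k)$$
is a normalized cycle of degree $k-2$. Choose a normalized lift $e'\in E^k$ of $\bar f_k(a_{0\dots k})$. Then $z-de'$ is a normalized cycle of $F^2E^k$. We claim that it is a boundary in $F^2E^k$.

For $k\geq3$ this follows from \eqref{eq:acyclic}. For $k=2$, write $y_2=(h_1,h_0)$. The elements $f_2(a_{01})$, $f_2(a_{12})$, $f_2(a_{02})$ are the faces $d_2y_2$, $d_0y_2$, $d_1y_2$. Hence
$$z=d_1h_1*h_0*(d_0h_1*h_0)^{-1}=d_1h_1*(d_0h_1)^{-1}.$$
The Lie algebra morphism $E^2_0\to H_0E^2=\pi_0TQ^2$ identifies $d_0h_1$ and $d_1h_1$. So $z$ is a boundary in $E^2$, and the claim follows again from \eqref{eq:acyclic}.

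Choose a normalized $b\in F^2E^k$ with $db=z-de'$, and set $f_k(a_{0\dots k})=e'+b$. By \eqref{eq:simplex}, this defines a morphism $\lasu_k\to E^k$. It lifts $\bar f_k$ and commutes with cofaces and codegeneracies.
\end{proof}

Fix $f$ once and for all. It gives a natural simplicial map
$$\varphi\colon Y(\g)\to X(\g),\qquad\varphi(y)=N(\hat y)\circ f_k\quad\text{for }y\in Y_k(\g).$$
If $F^2\g=0$, then $\hat y$ factors through $Q^k/F^2$, and $\varphi=\lambda$ by naturality of $\lambda$. The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
The map $\varphi$ is bijective for every $\g$.
\end{proposition}

\begin{proof}
Both functors commute with the limit $\g=\varprojlim\g/F^r\g$. So we may assume $F^{r+1}\g=0$ and argue by induction on $r$. Regard the central ideal $\ga=F^r\g$ as an object with $F^2\ga=0$. Addition $\ga\times\g\to\g$ is a morphism, and both functors preserve products. Thus $Y_k(\ga)$ acts on $Y_k(\g)$, the group $X_k(\ga)$ acts on $X_k(\g)$, and $\varphi$ is equivariant with respect to the bijection $\lambda\colon Y_k(\ga)\to X_k(\ga)$. Both actions are given by addition, so they are free.

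The functor $Y_k=\prod_{j<k}(T-)_j$ is exact on the underlying $n$-simplicial vector spaces. Hence $Y_k(\g)/Y_k(\ga)=Y_k(\g/\ga)$.

Suppose that $x,x'\in X_k(\g)$ have the same image in $X_k(\g/\ga)$. Then $x'-x$ is a chain map $\lasu_k\to N\ga$. It vanishes on brackets, because $N\ga$ is central, and it vanishes on $F^{r+1}\lasu_k$. So it vanishes on $F^2\lasu_k$ and belongs to $X_k(\ga)$. Hence $X_k(\g)/X_k(\ga)$ injects in $X_k(\g/\ga)$.

By induction $\varphi$ is bijective for $\g/\ga$. Consequently, for $\g$, it is bijective on the sets of orbits. It is also bijective on each orbit.
\end{proof}

\section{Cubical cdgl's and Theorem~\ref{thm:cubical}}

Morphisms of $n$-cubical cdgl's are required to preserve the decompositions.

\begin{proposition}\label{prop:DK}
The functor $N$ is an equivalence from the category of $n$-simplicial complete Lie algebras $\g$ with $N\g$ concentrated in multidegrees $\{0,1\}^n$ to the category of $n$-cubical cdgl's.
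\end{proposition}

\begin{proof}
Let $V_1,\dots,V_r,W$ be $n$-simplicial vector spaces, with $NW$ concentrated in $\{0,1\}^n$. We claim that composition with $\nabla$ is a bijection
\begin{equation}\label{eq:multi}
\Hom(V_1\otimes\dots\otimes V_r,W)\xrightarrow{\ \cong\ }\Hom(NV_1\otimes\dots\otimes NV_r,NW),
\end{equation}
where the right-hand side consists of multigraded chain maps.

A chain map from a non-negatively graded complex $C$ to a complex concentrated in degrees $0$ and $1$ is the same as a chain map from $\tau C=(C_1/dC_2\to C_0)$. By the five lemma, a quasi-isomorphism which is bijective in degree $0$ induces an isomorphism on $\tau$. Now $\nabla$ is a composite of $n$ maps of $n$-fold complexes, and the $i$th one has these two properties in the $i$th direction. Together with the Dold--Kan theorem, this proves \eqref{eq:multi}.

Let $L$ be $n$-cubical, and let $\Gamma L$ be the filtered $n$-simplicial vector space with $N\Gamma L=L$. By \eqref{eq:multi}, the bracket of $L$ comes from a unique bilinear map on $\Gamma L$. Since $\nabla$ is associative and commutative, the injectivity of \eqref{eq:multi} for $r=2,3$ gives antisymmetry and the Jacobi identity. Applied with $W=\Gamma L/F^{p+q}$, it gives $[F^p,F^q]\subset F^{p+q}$. It also shows that $\Gamma$ sends Lie morphisms to Lie morphisms. Thus $\Gamma$ is an inverse of $N$.
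\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubical}]
Set $\cC(L)=\exp\Gamma L$. As $\exp$ preserves kernels, the Moore groups of $\cC(L)$ are the sets $L_A$. So $\cC(L)$ is a cat$^n$-group, with underlying set $(\Gamma L)_{1,\dots,1}=\bigoplus_AL_A$. By Theorem~\ref{thm:main},
$$\langle L\rangle=\langle N\Gamma L\rangle\cong B\cC(L).$$
The nerve of an $n$-fold category in complete Lie algebras satisfies the condition of Proposition~\ref{prop:DK}. This gives the last assertion.
\end{proof}

For $n=1$, $\Gamma L$ is the nerve of the Lie algebra crossed module $L_1\to L_0$, where $L_1$ has the bracket $[da,b]$. By \cite[Section 7]{FT}, our $\cC(L)$ is then the crossed module of \cite{FT}.

\section{The cubical model of a cdgl and Theorem~\ref{thm:model}}

Let $n\geq1$, and let $\Omega$ be the algebra of polynomial forms on $\Delta^n$, with barycentric coordinates $t_0,\dots,t_n$. A $p$-form has degree $-p$. For $A\subset\{0,\dots,n\}$, let $I_A$ be the ideal of forms whose pullback to each face $t_i=0$, $i\in A$, vanishes.

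If $A$ is non-empty and proper, $I_A$ is contractible. Indeed, omitting a coordinate $t_j$ with $j\notin A$ writes $I_A$ as a tensor product with an acyclic factor $(t_i,dt_i)$. By the polynomial de Rham theorem, $I_\emptyset$ has homology $\Q$ in degree $0$, and $I_{\{0,\dots,n\}}$ has homology $\Q$ in degree $-n$.

Take exterior generators $\epsilon_1,\dots,\epsilon_n$ of degree $1$, with products $\epsilon_A$. In $\Lambda(\epsilon_1,\dots,\epsilon_n)\otimes\Omega$, consider the subalgebra $R$ and its ideal $R'$ given by
$$R=\bigoplus_{A\subset\bn}\epsilon_AI_A,\qquad R'=\bigoplus_{A\subset\bn}\epsilon_AI_{A\cup\{0\}}.$$
Let $L\in\cdgl_{\leq n}$, and assume first that its filtration is finite. The graded Lie algebra $R\otimes L$ has two anticommuting differentials, which preserve $R'\otimes L$. The first, $D$, is the sum of the de Rham differential and $d$. The second is $\partial=-\sum_i\partial/\partial\epsilon_i$. Put
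$$Z=\bigoplus_{A\subset\bn}\epsilon_A\{\omega\in(I_A\otimes L)_0\mid D\omega=0\},\qquad
J=\bigoplus_{A\subset\bn}\epsilon_A\,D\big((I_{A\cup\{0\}}\otimes L)_1\big).$$
Then $(Z,\partial)$ is a differential graded Lie algebra and $J$ is a differential ideal. Their decompositions satisfy the cubical conditions.

\begin{definition}
The \emph{cubical model} of $L$ is $M(L)=(Z/J,\partial)$, filtered by the images of the $M(F^rL)$. For an arbitrary $L\in\cdgl_{\leq n}$, it is $M(L)=\varprojlim_rM(L/F^rL)$.
\end{definition}

If $L$ is finite-dimensional, $M(L)$ is countable.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Suppose first that the filtration is finite. Let $v=\sum_{i=1}^n\epsilon_it_i\in R$ and $u=Dv$. Then $|v|=1$, $|u|=0$ and $v^2=0$. Since $\partial v=t_0-1$, we have
\begin{equation}\label{eq:uv}
\partial v\equiv-1,\qquad\partial u\equiv0\pmod{R'}.
\end{equation}
Define $\iota\colon L\to Z$ by $\iota(x)=x$ on $L_0$ and
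$$\iota(x)=D(vu^{p-1}x)=u^px-vu^{p-1}dx\qquad\text{for }x\in L_p,\ p\geq1.$$
For $x\in L_p$ and $y\in L_q$, the relation $v^2=0$ gives
$$[\iota x,\iota y]=u^{p+q}[x,y]-vu^{p+q-1}\big([dx,y]+(-1)^p[x,dy]\big)=\iota[x,y].$$
By \eqref{eq:uv}, for $p\geq1$ we have, modulo $J$,
$$\partial\iota(x)=-D\partial(vu^{p-1}x)\equiv D(u^{p-1}x)=u^{p-1}dx=\iota(dx).$$
So $\iota$ induces a natural morphism $L\to M(L)$.

What remains concerns only the underlying chain complexes, concentrated in degrees $0,\dots,n$. On such complexes, $M$ is exact and commutes with direct sums. To see this, split each ideal $I_A$ into its homology and a contractible complex $C$. The cycles of degree $0$ of $C\otimes L$ are boundaries, and they form, naturally in $L$, a direct sum of copies of the $L_p$. The homology of $I_\emptyset$ contributes $L_0$ to $Z$. The homology of $I_{\{0,\dots,n\}}$ contributes $dL_{n+1}=0$ to $J$. Thus $Z$ and $J$ are exact, and so is $M$.

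For $L=S^0$, we have $Z=\Q$ and $J=0$, so $\iota$ is an isomorphism. Let $L=D^p$, with $1\leq p\leq n$ and generator $x$. The map $\omega\mapsto D(\omega x)$ identifies the part of $R/R'$ of form degree $p-1$, with the differential $-\partial$, with $M(D^p)$. By \eqref{eq:uv}, multiplication by $v$ contracts this complex. So $\iota$ is a quasi-isomorphism for $D^p$.

By induction on $p$, the exact sequences $0\to S^{p-1}\to D^p\to S^p\to0$ show that $\iota$ is a quasi-isomorphism for each $S^p$. It is then injective for $S^p$, and the same sequences show that it is injective for $D^p$. Every complex is a direct sum of copies of the $S^p$ and $D^p$. Hence $\iota$ is always an injective quasi-isomorphism.

For a general $L$, the towers $L/F^rL$ and $M(L/F^rL)$ consist of surjections. So the limit of the maps $\iota$ is an injective quasi-isomorphism. By (L3), $\langle\iota\rangle$ is an injective weak equivalence of Kan complexes, hence the inclusion of a deformation retract. Finally $\langle M(L)\rangle\cong B\cC(M(L))$ by Theorem~\ref{thm:cubical}.
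\end{proof}

\section{Whitehead products and Theorem~\ref{thm:false}}

In this section $G$ is an arbitrary cat$^m$-group, not assumed to come from a Lie algebra. We write $G_0=G_{0,\dots,0}$.

\begin{lemma}\label{lem:isotropic}
Suppose that $d_0\colon N_1TG\to G_0$ is trivial. Then $\pi_2BG$ is the sum of $m$ subgroups, stable under $\pi_1BG$, on each of which the Whitehead product vanishes.
\end{lemma}

\begin{proof}
Let $G^{(i)}\subset G$ be obtained by setting all indices except the $i$th equal to $0$; it is constant in the other directions. Then $TG^{(i)}\subset TG$ is the nerve of the crossed module $N_{\{i\}}G\to G_0$, whose boundary is trivial by hypothesis. So
$$\pi_1BG^{(i)}=G_0=\pi_1BG,\qquad\pi_2BG^{(i)}=N_{\{i\}}G,\qquad\pi_3BG^{(i)}=0.$$
An element of $(TG)_1$ is a chain of $m$ consecutive edges, one in each direction. Here all edges are loops, so $N_1TG=\prod_iN_{\{i\}}G$. Hence the images of the groups $\pi_2BG^{(i)}$ generate $\pi_2BG$. Whitehead products vanish on each image because $\pi_3BG^{(i)}=0$.
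\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(1)]
The algebra $L=\LL(x)$ has basis $x,[x,x]$, so it belongs to $\cdgl_{\leq n}$ for all $n\geq2$. Suppose $\langle L\rangle\cong B'G$. The constant cat$^m$-group $G_0$ injects in $G$. So $B'G_0\simeq K(G_0,1)$ is a subcomplex of $\langle L\rangle$. But $\langle L\rangle$ has a single vertex and a single edge, and its non-empty subcomplexes are therefore simply connected. Thus $G_0=1$, and Lemma~\ref{lem:isotropic} applies to $BG\simeq\langle L\rangle$. This contradicts (L3), since every non-zero element of $\pi_2\langle L\rangle=\Q x$ has a non-zero Whitehead square.
\end{proof}

\begin{proposition}\label{prop:grading}
Let $H$ be a finite-dimensional connected cdgl with $d=0$. An isomorphism $\langle H\rangle\cong BG$ determines, naturally, an $m$-cubical decomposition of $H$, in which $H_A$ is in bijection with $N_AG$.
\end{proposition}

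\begin{proof}
By Lemma~\ref{lem:moore}, the Moore differential of $TG$ is trivial. By Lemma~\ref{lem:T}(iii), so are all the maps $N_AG\to N_{A\setminus\{i\}}G$.

View $G$, in the $i$th direction, as a crossed module of $(m-1)$-simplicial groups. Its boundary is trivial on Moore groups, hence trivial. So source and target coincide in this direction, and they define an idempotent endomorphism $e_i$ of $G$. The $e_i$ commute. On $N_AG$, the map $e_i$ is trivial if $i\in A$ and is the identity if $i\notin A$.

The $e_i$ act on the groups $\pi_{j+1}BG\cong H_j$. They are the identity on $H_0$. On $H_j$, $j\geq1$, they are additive, hence $\Q$-linear. They preserve Whitehead products and commute with the action of $\pi_1$. By (L3), they are endomorphisms of the graded Lie algebra $H$. Let
$$H_A=\bigcap_{i\in A}\ker e_i\ \cap\ \bigcap_{i\notin A}\ker(e_i-1).$$
Then $H=\bigoplus_AH_A$ and $[H_A,H_B]\subset H_{A\cup B}$. By Lemma~\ref{lem:T}(i),
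$$H_j\cong N_jTG\cong\prod_{|A|=j}N_AG,$$
compatibly with the $e_i$. So $H_A$ lies in degree $|A|$ and corresponds to $N_AG$. If $A\cap B\neq\emptyset$, then $[H_A,H_B]=0$ for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(2)]
A semiabelian $L\in\cdgl_{\leq n}$ is naturally $n$-cubical: put $L_{\{1,\dots,p\}}=L_p$, and $L_A=0$ for the other subsets. So Theorem~\ref{thm:cubical} gives one implication.

Conversely, suppose $\langle L\rangle\cong BG(L)$ naturally on $\cV$. By Proposition~\ref{prop:grading}, for $1\leq p\leq n$ there is a unique subset $A_p$ with $N_{A_p}G(S^p)\neq1$, and $|A_p|=p$. We claim that
\begin{equation}\label{eq:nested}
A_1\subset A_2\subset\dots\subset A_n.
\end{equation}
Lemmas~\ref{lem:T}(i) and \ref{lem:moore} give natural bijections $L_j\cong\prod_{|A|=j}N_AG(L)$. For $p<n$, the morphisms $S^p\to D^{p+1}$ and $D^{p+1}\to S^{p+1}$ are bijective in degrees $p$ and $p+1$ respectively. So $N_AG(D^{p+1})=1$ unless $A$ is $A_p$ or $A_{p+1}$. The Moore differential of $TG(D^{p+1})$ is not trivial, by Lemma~\ref{lem:moore}. Lemma~\ref{lem:T}(iii) then forces $A_p=A_{p+1}\setminus\{i\}$ for some $i$. This proves \eqref{eq:nested}.

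Suppose that some $L\in\cV$ is not semiabelian. Choose $x_0\in L_p$ and $y_0\in L_q$, with $1\leq p\leq q$, and $r$ such that $[x_0,y_0]\notin F^rL$. Consider the product of copies of $L/F^rL$ indexed by the grid $\{0,\dots,r\}^2$, and let $s,t$ be the coordinate functions on the grid. Let $H'$ be the differential subalgebra generated by $x=sx_0$ and $y=ty_0$. It is finite-dimensional and nilpotent.

The functions $s^it^j$, $0\leq i,j\leq r$, are linearly independent. So $H'$ is bigraded by the numbers of occurrences of $x$ and $y$. In bidegree $(1,1)$, the ideal generated by $dx$ and $dy$ lies in degrees $<p+q$. The quotient $H$ of $H'$ by this ideal therefore belongs to $\cV$ and satisfies $d=0$ and $[x,y]\neq0$.

If $[x,x]\neq0$, then the subalgebra $\LL(x)$ is in $\cV$ and has no cubical decomposition, which contradicts Proposition~\ref{prop:grading}. So $[x,x]=0$, and likewise $[y,y]=0$. Then $x$ and $y$ define morphisms $S^p\to H$ and $S^q\to H$. By naturality, $x\in H_{A_p}$ and $y\in H_{A_q}$. By \eqref{eq:nested}, $A_p\cap A_q\neq\emptyset$. Thus $[x,y]=0$, a contradiction.
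\end{proof}

\section{Isomorphism types of realizations and Theorem~\ref{thm:single}}

\begin{proposition}\label{prop:count}
Let $L$ be a connected cdgl and $K$ a simplicial group. Then $\langle L\rangle\cong\Wb K$ if, and only if, $\langle L\rangle\simeq\Wb K$ and $|dL_k|=|d_0N_kK|$ for all $k\geq1$.
\end{proposition}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:moore}. For the converse, we count homotopy classes. Let $k\geq1$. Two $k$-simplices $x,x'$ of a Kan complex are homotopic relative to the boundary if there is a simplex $h$ with $d_0h=x$, $d_1h=x'$ and $d_ih=d_is_0x$ for $i\geq2$.

In $\Wb K$, these $h$ are the $(g,x)$ with $g\in N_kK$. The face $d_1h$ is obtained by multiplying the first entry of $x$ by $d_0g$. So every homotopy class has $|d_0N_kK|$ elements.

In $\langle L\rangle$, the simplices $x'$ with the same boundary as $x$ are obtained by adding a cycle $c\in L_{k-1}$ to $x(a_{0\dots k})$. The prescribed faces of $h$ define a morphism $h_c\colon\dot\lasu_{k+1}\to L$. By \eqref{eq:simplex}, $x'$ is homotopic to $x$ exactly when the cycle $\psi(c)=h_c(\Phi_{k+1})$ belongs to $dL_k$. We have $\psi(0)=0$. By (L1), if $c-c'\in F^r$, then
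$$\psi(c)-\psi(c')\equiv-(c-c')\pmod{F^{r+1}}.$$
By completeness, $\psi$ is a bijection of the space of cycles onto itself. So every homotopy class has $|dL_k|$ elements.

Since the two Kan complexes are homotopy equivalent, they admit trivial fibrations onto the same minimal complex $Z$ (\cite[Section I.10]{GJ}). We build an isomorphism over $Z$ by induction on skeleta. Both complexes have one vertex. Suppose that the $(k-1)$-skeleta are identified. Fix a map from $\partial\Delta^k$ to this common skeleton, and a $k$-simplex of $Z$ that fills its image. In each of the two complexes, the fillers lying over this simplex form exactly one homotopy class. The two classes have the same cardinality. Each contains at most one degenerate simplex, and the degenerate simplices are already matched. Choosing bijections between the remaining elements extends the isomorphism to the $k$-skeleta.
\end{proof}

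\begin{proposition}\label{prop:square}
Let $L\in\cdgl_{\leq2}$ be finite-dimensional, with $dL_1\neq0$ and $dL_2=0$. There is a countable cat$^2$-group $G$ with $BG\simeq\langle L\rangle$, such that $d_0N_1TG$ is infinite and $d_0N_2TG=1$.
\end{proposition}

\begin{proof}
The countable complex $Y=\langle L/L_2\rangle$ is the $2$-type of $\langle L\rangle$. Let $\pi=\pi_1Y$ and $V=L_2$, and let $k\in H^4(Y;V)$ be the Postnikov invariant of $\langle L\rangle$. Let $C$ be the normalized rational chain complex of the universal cover $\widetilde Y$. Put $P=C_2/dC_3$, and let $\kappa\in H^2(Y;P)$ be the class of the projection $C_2\to P$.

\smallskip
\emph{Step 1: we have $k=q_*(\kappa\cup\kappa)$ for some equivariant map $q\colon\Sym^2P\to V$.}
Let $C'=(P\to C_1\to C_0)$. The diagonal induces an equivariant chain map $C\to\Sym^2C'$ to the graded symmetric square. Since $\widetilde Y=K(\pi_2,2)$, this map is bijective on homology in degrees $\leq5$: both sides have homology $\Q$, $\pi_2$, $\Sym^2\pi_2$ in degrees $0$, $2$, $4$, and the map is multiplication by $1$, $2$, $2$. Therefore
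$$H^4(Y;V)\cong\Ext^4_{\Q\pi}(\Sym^2C',V).$$
The modules $C_0$ and $C_1$ are free, so $\Sym^2C'$ is projective in degrees $<4$. Its top term, in degree $4$, is $\Sym^2P$. Hence $\Hom_\pi(\Sym^2P,V)$ maps onto $H^4(Y;V)$, and this map is $q\mapsto q_*(\kappa\cup\kappa)$.

\smallskip
\emph{Step 2: a model for $q$.}
Define a $2$-cubical cdgl $E$ by
$$E_\emptyset=E_{\{1\}}=E_{\{2\}}=P,\qquad E_{\{1,2\}}=V,\qquad d(a_1,a_2)=a_1-a_2,\qquad dV=0.$$
The only non-zero bracket is $q\colon E_{\{1\}}\otimes E_{\{2\}}\to V$. The homology of $E$ is $P$ in degree $1$ and $V$ in degree $2$, with bracket $2q$.

The group $\pi$ acts on $E$. The projection $E\to E_{\{1\}}$ gives a surjection of cat$^2$-groups
$$\cC(E)\rtimes\pi\longrightarrow(P\xrightarrow{\,0\,}\pi).$$
Here a crossed module is placed in the first direction and is constant in the second. Applying $B$ gives a fibration with fibre $K(V,3)$. Call $k_0\in H^4(B(P\to\pi);V)$ its invariant, and $\kappa_0\in H^2(B(P\to\pi);P)$ the canonical class. We claim that
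$$k_0=c\,q_*(\kappa_0\cup\kappa_0)$$
for a constant $c\neq0$ independent of $q$.

To prove this, we may replace $\pi$ by $\pi\times\Z$, where the generator of $\Z$ acts by $2$ on $P$ and by $4$ on $V$. The groups $H^*(\pi\times\Z;\Hom(\Sym^jP,V))$ vanish for $j\neq2$, because a central element acts by a scalar different from $1$. By the Serre spectral sequence, a class of degree $4$ is then determined by its restriction to $K(P,2)$. The restriction of $k_0$ is the Postnikov invariant of the simply connected space $\langle E\rangle$. In $H^4(K(P,2);V)=\Hom(\Sym^2P,V)$, this invariant is a fixed non-zero multiple of the Whitehead product, and so of $q$, by (L3). This proves the claim. We rescale $q$ so that $k=c\,q_*(\kappa\cup\kappa)$.

\smallskip
\emph{Step 3: pulling back.}
Let $\mathcal W=(\pi_2(Y,Y^1)\to\pi_1Y^1)$ be the Whitehead crossed module of $Y$ relative to its $1$-skeleton. It is countable. The canonical map $Y\to B\mathcal W$, which sends each $2$-simplex to its relative homotopy class, is a weak equivalence (\cite{BHS}). The Hurewicz map
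$$\pi_2(Y,Y^1)\to H_2(\widetilde Y,\widetilde Y^1;\Q)=P$$
defines a morphism $\mathcal W\to(P\to\pi)$, under which $\kappa_0$ pulls back to $\pm\kappa$.

Let $G$ be the pullback of $\cC(E)\rtimes\pi$ along this morphism. It is a countable cat$^2$-group. The fibration $BG\to B\mathcal W$ has invariant $k$, so $BG\simeq\langle L\rangle$. Since $N_2T\mathcal W=1$, the group $N_2TG$ comes from the kernel of $G\to\mathcal W$, which lies in $\cC(E)$. As $dE_2=0$, Lemma~\ref{lem:moore} gives $d_0N_2TG=1$.

Finally, $d_0N_1TG$ is the kernel of $G_0\to\pi$, and it maps onto the kernel of $\pi_1Y^1\to\pi$. The group $\pi_1Y^1$ is free of infinite rank, because $L_0\neq0$, while $\pi$ is nilpotent. So this kernel is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
If $E$ is a cubical cdgl, then $|d_0N_kT\cC(E)|=|dE_k|$, by Theorem~\ref{thm:cubical} and Lemma~\ref{lem:moore}.

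(1) The model $M(L)$ is countable and contains $L$. So $dL_k$ and $dM(L)_k$ are both countably infinite for $1\leq k\leq n$, and both zero for $k>n$. Apply Theorem~\ref{thm:model} and Proposition~\ref{prop:count}.

(2) This follows from Theorem~\ref{thm:cubical} and Proposition~\ref{prop:grading}.

(3) If $dL_1\neq0$, apply (1) when $dL_2\neq0$, and Propositions~\ref{prop:square} and \ref{prop:count} when $dL_2=0$. If $d=0$, the stated condition says exactly that $L$ has a $2$-cubical decomposition, so (2) applies.

There remains the case $dL_1=0$, $dL_2\neq0$. If $\langle L\rangle\cong BG$, then Lemma~\ref{lem:isotropic} applies, by Lemma~\ref{lem:moore}. By (L3), the rational spans of the two subgroups it provides are submodules $U_1,U_2$ as required.

Conversely, given $U_1$ and $U_2$, let $\widetilde U_i\subset L_1$ be their preimages. The brackets $[L_1,L_1]$ are cycles, and $[dL_2,L_1]=0$ because $L_3=0$. Hence $[\widetilde U_i,\widetilde U_i]=0$. Define
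$$E_\emptyset=L_0,\qquad E_{\{i\}}=\widetilde U_i,\qquad
E_{\{1,2\}}=\{(b,a_1,a_2)\in L_2\times\widetilde U_1\times\widetilde U_2\mid db=a_1+a_2\}.$$
Let $L_0$ act diagonally, and set
$$d(b,a_1,a_2)=(a_1,a_2),\qquad dE_1=0,\qquad[a_1,a_2]_E=([a_1,a_2],0,0).$$
This is a finite-dimensional nilpotent $2$-cubical cdgl. The evident morphism $E\to L$ is surjective. Its kernel consists of two copies of $\widetilde U_1\cap\widetilde U_2$, in degrees $2$ and $1$, and is acyclic. So $B\cC(E)\simeq\langle L\rangle$. Since $dE_1=0$ and $dE_2\neq0$, Proposition~\ref{prop:count} gives $\langle L\rangle\cong B\cC(E)$.
\end{proof}

\end{document}
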